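\documentclass[aps,prd,reprint,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\newcommand{\Refl}{\mathcal{R}}
\newcommand{\Flux}{\mathcal{F}}
\newcommand{\Conj}{\mathcal{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{How much reflection does it take to make an extreme mass ratio binary float?}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical work indicates that superradiance cannot stall the inspiral of a small body into a Kerr black hole. This null result assumes perfect absorption at the horizon and free escape at infinity. We determine exactly how far both assumptions may be relaxed. For any non-resonant bound geodesic, with arbitrary linear reflectors of bounded reflectivity inside and outside the orbit, we find the range of possible energy losses in closed form. It depends only on the Kerr fluxes and amplification factors, and it yields a necessary and sufficient condition for floating. Together with published Kerr data, this excludes circular equatorial floating orbits at every spin whenever the combined amplitude reflectivity is at most $0.52$. Conversely, for every nonzero spin, every superradiant circular equatorial orbit, apart from isolated radii, can be made to float by a reflector too weak to trigger the ergoregion instability or a black hole bomb. For a slowly rotating body of spin $a$ and constant reflectivity $\rho$, floating sets in at $1-\rho\propto a^{8/3}$, whereas instability sets in only at $1-\rho\propto a^{6}$. Floating thus requires neither a prolate body nor a spin above the Kerr limit.
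\end{abstract}

\maketitle

\section{Introduction}

A small body in orbit around a spinning black hole loses energy to gravitational waves, but it can also draw energy from the spin of the hole. Misner \cite{misner} and Press and Teukolsky \cite{pt} asked whether the two effects could cancel, leaving the body on a \emph{floating orbit}. Searches based on the Teukolsky equation found no such orbit \cite{hughes,gk}. Kapadia, Kennefick and Glampedakis \cite{kkg} examined circular equatorial orbits systematically and estimated that the gain stays below $10\%$ of the loss. They gave plausibility arguments against floating for eccentric and inclined orbits. They also argued that a central body other than a black hole would have to be prolate, or else supply about ten times the Kerr horizon flux, and they left open whether such a body could exist.

Later calculations have supported the null result. The ratio of gain to loss reaches $8.7\%$ at spin $0.99$ \cite{taracchini} and about $13.5\%$ in the near-extremal limit \cite{gpw,ghw}. Floating orbits have been found after adding a massive scalar field \cite{cardoso11}, a boson cloud \cite{zhang}, or a charge and an external magnetic field \cite{santos}.

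The work closest to ours replaces the horizon by a partially reflecting surface. Sago and Tanaka \cite{sago} and Maggio, van de Meent and Pani \cite{mmp} derived the flux from a circular orbit for a given reflection coefficient, and found that it has resonances. Sago and Tanaka noted that these slow a prograde inspiral. Maggio \emph{et al.} looked specifically for floating orbits. In their examples the quadrupole flux alone could vanish, but the sum over multipoles stayed positive.

Each of these null results concerns a particular boundary condition. In this paper we treat all linear, stationary, axisymmetric boundary conditions of bounded reflectivity at once. We allow reflection by the central body, by a mirror outside the orbit, or by both. The reflectors may mix multipoles and parities, and the orbit may be eccentric and inclined. We find the exact point at which floating becomes possible.

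We proceed as follows. Section~\ref{sec:flux} states the sharp bounds on the flux. Section~\ref{sec:no} uses them to extend the null result from Kerr black holes to a large class of boundary conditions. Section~\ref{sec:yes} shows that floating orbits do occur beyond this class, and that they appear before the system becomes unstable. Section~\ref{sec:other} treats generic orbits and finite mass ratios, and Section~\ref{sec:inverse} returns to the question left open in \cite{kkg}. The formalism and the proof of the bounds are in the appendices. The proof adapts the discs of Weyl's limit-circle theory \cite{weyl}, which are also familiar as the impedance circles of network theory.

The bounds and the floating criterion are exact within linear perturbation theory and the adiabatic approximation. The number $0.52$ relies in addition on published numerical results. We do not give an analytic proof of the null result for Kerr itself.

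We set $G=c=1$. The central body has mass $M$ and dimensionless spin $0<a<1$, and the small body has mass $\mu\ll M$. The flux extracted from the spin of a small black hole is of relative order $(\mu/M)^3$ \cite{kkg} and is dropped.

\section{Orbital flux in the presence of reflecting boundaries}\label{sec:flux}

Let the small body follow a bound Kerr geodesic with frequencies $\bm\Omega=(\Omega_r,\Omega_\theta,\Omega_\phi)$. Its field is a sum of harmonics $e^{-i\omega t+im\phi}$, with
\begin{equation}
\omega=\bm N\cdot\bm\Omega,\qquad \bm N=(n_r,n_\theta,m)\in\mathbb Z^3 .
\end{equation}
For circular or equatorial motion the corresponding integers are absent. We assume that the orbit is non-resonant, meaning that the frequencies which do occur are rationally independent. We count only $\omega>0$, so that each harmonic includes its complex conjugate. We put
\begin{equation}
k=\omega-m\Omega_H,\qquad \sigma=\operatorname{sign}k ,
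\end{equation}
where $\Omega_H$ is the angular velocity of the Kerr horizon, and exclude the special case $k=0$. A harmonic is superradiant if $\sigma=-1$.

Each harmonic splits into channels $j$, labelled by the multipole $l$ and the parity. A channel carries three standard Kerr quantities. These are the flux $L_j^\infty\ge0$ to infinity, the flux $L_j^H$ into the horizon, and the amplification factor $Z_j$ for a wave incident from infinity. The flux $L_j^H$ has the sign of $\sigma$, and $Z_j$ has the opposite sign.

We now change the boundary conditions, keeping the Kerr background in the region between the boundaries. Inside the orbit, let $A_j$ and $A_j'$ be the amplitudes of the waves travelling toward and away from the would-be horizon. Outside the orbit, let $B_j$ and $B_j'$ be the outgoing and incoming amplitudes at infinity. All four are normalized to unit absolute flux (see Appendix~\ref{app:channels}). The reflectors impose
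\begin{equation}\label{bc}
A'=\Refl_1A,\qquad B'=\Refl_2B,\qquad \|\Refl_i\|\le\rho_i<1 .
\end{equation}
Here $\Refl_1$ and $\Refl_2$ are arbitrary matrices acting on the channels of one harmonic, and $\|\cdot\|$ is the operator norm. The matrices, and the bounds $\rho_i$, may differ from one harmonic to the next.

An isolated black hole has $\Refl_1=\Refl_2=0$. The objects of \cite{sago,mmp} have diagonal $\Refl_1$ and $\Refl_2=0$. A black hole inside a partially transparent mirror has $\Refl_1=0$.

It is useful to define
\begin{equation}
d_i=\ln\frac{1+\rho_i}{1-\rho_i},\qquad
\rho=\frac{\rho_1+\rho_2}{1+\rho_1\rho_2},
\end{equation}
and
\begin{equation}
d=d_1+d_2=\ln\frac{1+\rho}{1-\rho},\qquad
S=\sinh^2\frac d2=\frac{\rho^2}{1-\rho^2}.
\end{equation}
We call $\rho$ the combined reflectivity. Let $\bar Z\ge0$ be an upper bound on the $Z_j$. We require
\begin{equation}\label{nogain}
\rho^2(1+\bar Z)<1,\qquad\text{that is,}\qquad \bar ZS<1 .
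\end{equation}
For a single reflector this says that a wave loses more on reflection than it gains from superradiance. Imposed at all real frequencies, it is the standard condition for quenching the ergoregion instability \cite{mcdp} or the black hole bomb \cite{pt}, since no free mode can then cross the real frequency axis. We call a reflector \emph{stable} in this sense. We do not analyze complex frequencies separately.

Our main result, proved in Appendix~\ref{app:proof}, is the following.

\emph{Under conditions \eqref{bc} and \eqref{nogain}, the power $L_{\bm N}$ lost by the orbit in the harmonic $\bm N$ satisfies}
\begin{equation}\label{bounds}
L_{\bm N}^-\le L_{\bm N}\le L_{\bm N}^+,\qquad L_{\bm N}^\pm=\sum_jL_j^\pm ,
\end{equation}
\emph{where}
\begin{equation}\label{main}
L_j^\pm=\frac{e^{\pm d_2}L_j^\infty+e^{\pm\sigma d_1}L_j^H}
{1-Z_j\sinh^2[(d_2-\sigma d_1)/2]}.
\end{equation}
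\emph{Every value in this interval is attained by diagonal matrices. For diagonal matrices each channel separately ranges over $[L_j^-,L_j^+]$, and the end points are attained with entries of modulus $\rho_1$ and $\rho_2$.}

The bounds contain none of the phases of the Kerr amplitudes. They also show that mixing between channels gives no advantage. If $\sigma=+1$, then $L_j^-\ge0$, so only superradiant harmonics can feed energy to the orbit.

\section{Circular equatorial orbits that cannot float}\label{sec:no}

Consider a circular equatorial orbit of radius $R$ and angular velocity $\Omega$, with the same bounds $\rho_i$ in every harmonic. If the orbit is retrograde, or if $\Omega>\Omega_H$, no harmonic is superradiant. Such an orbit cannot float for any $\rho<1$.

If $0<\Omega<\Omega_H$, every harmonic is superradiant. The orbit floats when the total power $L=\sum_{\bm N}L_{\bm N}$ vanishes. The harmonics are independent, so $L$ takes every value between $\sum L_j^-$ and $\sum L_j^+$, where the sums now run over all channels of all harmonics. This interval contains the Kerr value. Hence, for an orbit that decays in Kerr, \emph{reflectors obeying \eqref{bc} can make it float if and only if}
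\begin{equation}\label{criterion}
\sum_j\frac{L_j^\infty-e^{d}\,|L_j^H|}{1-Z_jS}\le0 .
\end{equation}
Only the combined reflectivity appears. A mirror around a black hole is therefore exactly as effective as an equally reflective surface in place of its horizon. At $\rho=0$ we recover the balance condition tested in \cite{kkg}.

The criterion can be bracketed using total fluxes alone. Write
\begin{equation}
L_\infty=\sum_jL_j^\infty,\qquad \eta=\frac{1}{L_\infty}\sum_j|L_j^H| .
\end{equation}
Every denominator in \eqref{criterion} lies between $1-\bar ZS$ and $1$. It follows that floating is possible if $\eta e^d(1-\bar ZS)\ge1$, and impossible if $\eta e^d<1-\bar ZS$. The second condition may be written as
\begin{equation}\label{nofloat}
\eta(1+\rho)^2+\rho^2(1+\bar Z)<1 .
\end{equation}
When $\bar ZS\ll1$ the two conditions meet, and the critical reflectivity is
\begin{equation}\label{rhoc}
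\rho_c\simeq\frac{1-\eta}{1+\eta}.
\end{equation}

We now insert the known numerical values. The largest amplification factor for gravitational waves is $1.38$ \cite{tp}. The largest flux ratio reported for these orbits is the near-extremal value $0.133/0.987\simeq0.135$, about which there are small oscillations \cite{gpw,ghw}. We therefore take $\bar Z=1.38$ and $\eta\le0.15$. At $\rho=0.52$ the left side of \eqref{nofloat} is then at most
\begin{equation}
0.15\,(1.52)^2+2.38\,(0.52)^2<0.991 .
\end{equation}
With these inputs, \emph{no circular equatorial orbit can float if $\rho\le0.52$}. This holds for every spin and radius, and for any dependence of the reflectors on frequency and multipole. A single reflector may thus return $27\%$ of the incident energy without affecting the null result. For comparison, at the highest spins condition \eqref{nogain} already fails at $\rho\simeq0.65$.

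\section{Circular equatorial orbits that do float}\label{sec:yes}

One might suspect that any reflector strong enough to satisfy \eqref{criterion} must be unstable. We show that this is not so.

\subsection{A reflector tuned to the orbit}\label{sec:tuned}

For a superradiant channel, define
\begin{equation}\label{X}
X_j=\frac{4L_j^\infty|L_j^H|}{Z_j}-\bigl(L_j^\infty+L_j^H\bigr)^2 .
\end{equation}
Appendix~\ref{app:proof} shows that $X_j\ge0$. It also shows that, if $X_j>0$,
\begin{equation}\label{diverge}
L_j^\pm\to\pm\infty\quad\text{as}\quad\rho^2(1+Z_j)\to1^- .
\end{equation}
A channel with $X_j>0$ can therefore deliver any power, of either sign, at a reflectivity strictly below its own instability threshold.

Take the $l=m=2$ channel excited by the orbit, and let $v=(M/R)^{1/2}$. At large $R$ the leading terms are \cite{tmt,sc,page}
\begin{align}
L_{22}^\infty&\simeq\frac{32}{5}\frac{\mu^2}{M^2}v^{10},\nonumber\\
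|L_{22}^H|&\simeq\frac85\frac{\mu^2}{M^2}\,a(1+3a^2)\,v^{15},\label{pn}\\
Z_{22}&\simeq\frac{4096}{225}\,a(1+3a^2)\,v^{15}.\nonumber
\end{align}
They give $X_{22}\simeq\frac94(\mu/M)^4v^{10}>0$.

This also provides a check on the formalism. In Appendix~\ref{app:proof}, $\sqrt{X_j}$ appears as the reactive counterpart of the dissipated power, so it should be independent of spin at Newtonian order. Indeed, $\sqrt{X_{22}}$ equals the frequency $2\Omega$ times $3\mu^2/4R$, which is the $l=|m|=2$ part of the Newtonian self-interaction.

The Kerr quantities depend analytically on $R$ throughout the range $0<\Omega<\Omega_H$. Since $X_{22}$ is not identically zero, it is positive except at isolated radii.

At any other radius, leave every channel but this one with its Kerr boundary conditions. By \eqref{diverge} there is a reflection coefficient $\Refl_0$, with $|\Refl_0|^2(1+Z_{22})<1$, for which the total power vanishes. Extend it to other frequencies by
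\begin{equation}
\Refl(\omega)=\frac{\gamma\,\Refl_0}{\gamma-i(\omega-2\Omega)},\qquad\gamma>0 ,
\end{equation}
with the conjugate response for $m=-2$. This function is analytic in the upper half plane, as causality requires, and has modulus less than one. Because $Z_{22}(\omega)$ is continuous and bounded, $|\Refl|^2(1+Z_{22})<1$ holds at every real frequency once $\gamma$ is small enough.

We conclude that \emph{for every $0<a<1$, every circular equatorial orbit with $0<\Omega<\Omega_H$, apart from isolated radii, can be made to float by a stable reflector}. The reflector may be placed on either side of the orbit.

\subsection{A surface of constant reflectivity}

No tuning is needed in the model of \cite{sago,mmp}. There $\Refl_2=0$, and a surface at tortoise coordinate $r_*=-\ell$ gives
\begin{equation}\label{eco}
\Refl_1=\rho\,e^{i\delta+2ik\ell}
\end{equation}
in every channel, with constant $\rho$ and $\delta$. Let $Z_a$ be the largest amplification factor at spin $a$, over all channels and frequencies. The surface is stable if $Z_aS<1$. Put $\eta_{22}=|L_{22}^H|/L_\infty$, and suppose that
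\begin{equation}\label{suff}
\eta_{22}\,e^d\,(1-Z_aS)>1
\end{equation}
at some superradiant radius outside the innermost stable circular orbit. Then \eqref{suff} holds on an interval of such radii.

On this interval, the phase of $\Refl_1$ at which the $l=m=2$ channel attains $L_{22}^-$ is a continuous function of $R$, independent of $\ell$. The actual phase is $\delta+4(\Omega-\Omega_H)\ell$. For all sufficiently large $\ell$, the two agree modulo $2\pi$ somewhere in the interval. At that radius, whatever the phases in the other channels,
\begin{equation}
L\le L_{22}^-+\sum_{j\ne22}L_j^+
\le\frac{L_\infty}{1-Z_aS}-e^d|L_{22}^H|<0 .
\end{equation}
At large $R$ we have $\eta\to0$, so \eqref{nofloat} holds and $L>0$. By continuity, $L$ has an outermost zero $R_f$.

The orbital energy $E$ increases with radius on stable circular orbits, and
\begin{equation}
\frac{dR}{dt}=-\frac{L}{dE/dR}.
\end{equation}
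An adiabatic inspiral that begins outside $R_f$ therefore approaches $R_f$ and stalls there. The floating orbit is a dynamically stable geodesic, and it attracts inspirals from outside.

As a function of $\rho$, the product $e^d(1-Z_aS)$ is largest at
\begin{equation}\label{best}
\rho=\frac{1}{1+Z_a},
\end{equation}
where it equals $1+1/Z_a$. This surface is stable, since $\rho^2(1+Z_a)=\rho<1$. Hence a stable surface of constant reflectivity, placed close enough to the would-be horizon, has a floating orbit whenever some stable circular orbit satisfies
\begin{equation}\label{test}
\eta_{22}>\frac{Z_a}{1+Z_a}.
\end{equation}
This test involves only Kerr quantities.

\subsection{Slow rotation}

For $a\ll1$ the threshold can be found analytically. The superradiant orbits have $v^3\lesssim a/4$ and all lie in the weak field. The quadrupole dominates both the fluxes and the amplification, and to leading order \cite{tmt,sc,page}
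\begin{align}
\eta\simeq\eta_{22}&\simeq v^5\Bigl(\frac a4-v^3\Bigr),\\
Z_{22}&\simeq\frac{256}{225}(M\omega)^5\Bigl(\frac a2-M\omega\Bigr).
\end{align}
The maxima occur at $v^3=5a/32$ and $M\omega=5a/12$, respectively. They are
\begin{align}
\eta_{\max}&\simeq\frac{3}{32}\Bigl(\frac{5}{32}\Bigr)^{5/3}a^{8/3},\\
Z_a&\simeq\frac{64}{675}\Bigl(\frac{5}{12}\Bigr)^5a^6 .
\end{align}
Thus \eqref{test} holds for all sufficiently small $a$.

When $1-\rho$ is of order $a^{8/3}$, the product $Z_aS$ is of order $a^{10/3}$. In this regime the condition \eqref{nofloat} for the absence of floating and the condition \eqref{suff} for its presence are complementary at leading order. For large $\ell$, floating therefore sets in at
\begin{equation}
1-\rho_c\simeq\frac{3}{16}\Bigl(\frac{5}{32}\Bigr)^{5/3}a^{8/3}
\simeq8.5\times10^{-3}\,a^{8/3}.
\end{equation}
The instability sets in only at
\begin{equation}
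1-\rho\simeq\tfrac12Z_a\simeq6.0\times10^{-4}\,a^{6}.
\end{equation}
Between these values lies a parametrically wide family of stable objects with floating orbits. The null result found in the examples of \cite{mmp} therefore does not hold throughout that model.

\section{Other scenarios}\label{sec:other}

\subsection{Eccentric and inclined orbits}

A generic orbit cannot float if $\sum_{\bm N}L_{\bm N}^->0$. Since the other channels have $L_j^-\ge0$, inequality \eqref{nofloat} excludes floating at any eccentricity and inclination, provided that $\eta$ is computed with both sums restricted to superradiant channels.

Energy balance alone is not sufficient, because all three actions $\bm J=(J_r,J_\theta,J_\phi)$ must be stationary. For Kerr boundary conditions they obey \cite{isoyama}
\begin{equation}\label{actions}
\frac{d\bm J}{dt}=-\sum_{\bm N}\frac{\bm N}{\omega}\,L_{\bm N}.
\end{equation}
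The same formula holds with reflection. The reflectors add a smooth vacuum perturbation in each harmonic. On a non-resonant orbit, its only secular term in the Hamiltonian is proportional to $e^{i\bm N\cdot\bm\vartheta-i\omega t}$, where $\bm\vartheta$ denotes the angle variables. Its contribution to $d\bm J/dt$ is therefore parallel to $\bm N$. The coefficient is fixed by $dE/dt=\bm\Omega\cdot d\bm J/dt$.

As the reflection matrices at the orbit's harmonics range over \eqref{bc}, $-d\bm J/dt$ fills the sum of the line segments $[L_{\bm N}^-,L_{\bm N}^+]\,\bm N/\omega$. This is a compact convex set. It contains the origin exactly when no plane through the origin has the whole set strictly on one side. Thus \emph{a generic orbit can be made to float if and only if}
\begin{equation}\label{generic}
\sum_{\bm N}\frac1\omega
\min\bigl\{(\bm\xi\cdot\bm N)L_{\bm N}^-,\,(\bm\xi\cdot\bm N)L_{\bm N}^+\bigr\}\le0
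\end{equation}
\emph{for every real vector $\bm\xi$.}

The choices $\bm\xi=\pm\bm\Omega$ give energy balance. If three superradiant channels with linearly independent $\bm N$ have $X_j>0$, then \eqref{diverge} shows that all three rates can be cancelled by reflection in those channels alone, each below its instability threshold.

\subsection{Finite mass ratio}

Our bounds describe the steady response to a periodic source. A floating orbit is such a source. An inspiral is captured in the manner described above, however, only if it crosses the resonance slowly compared with the ringing time of the cavity \cite{cdk}.

The following is an estimate only. For the surface \eqref{eco} with $Z_{22}\ll1-\rho\ll1$, the resonance has half-width $\Gamma\simeq(1-\rho)/2\ell$. Requiring $d(2\Omega)/dt\ll\Gamma^2$ and using the quadrupole formula gives
\begin{equation}
\frac{\mu}{M}\ll\frac{5}{192}\,\frac{(M\Gamma)^2}{v^{11}} .
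\end{equation}
For $\ell=100M$, $1-\rho=10^{-2}$ and $v=0.5$, the right side is about $10^{-7}$. We have not determined whether heavier companions are captured. As with any floating orbit, the energy comes from the spin of the central body, whose slow change lies beyond the adiabatic approximation.

\section{The inverse problem revisited}\label{sec:inverse}

In \cite{kkg} the Kerr horizon flux was multiplied by a free parameter $\lambda$, and an oblate body was found to need $\lambda\gtrsim10$. A spin well above the Kerr limit was suggested as the likeliest way to obtain this.

Equation \eqref{main} identifies $\lambda$ for a body with a Kerr exterior. When $\rho_2=0$ and $Z_jS\ll1$, the power in each channel is $L_j^\infty+\lambda L_j^H$, with
\begin{equation}
\frac{1-\rho}{1+\rho}\le\lambda\le\frac{1+\rho}{1-\rho}.
\end{equation}
The value $\lambda=10$ becomes available at $\rho=9/11$. A body that absorbs less than a horizon can thus exert a larger tidal acceleration. This effect is absent if the horizon flux is simply rescaled by $1-\rho^2$, as in \cite{datta}.

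The reason is that superradiant waves trapped between the surface and the potential barrier carry negative energy. When the orbit drives them at resonance, it gains energy, and the surface dissipates them. The role of the resonance is similar to that in \cite{cardoso11}, but only gravitational waves are involved.

The central objects of Section~\ref{sec:yes} have $a<1$ and exactly the multipole moments of Kerr, including the oblate quadrupole $M_2=-a^2M^3$. They realize the second possibility of \cite{kkg} at the level of linear response. We have not constructed a matter model with this response.

\section{Summary and conclusion}

We have found the exact range of the radiation reaction on a non-resonant Kerr geodesic when the boundary conditions at the horizon and at infinity are replaced by arbitrary linear reflectors of bounded strength. The range, given by \eqref{bounds} and \eqref{main}, is fixed by quantities that existing Teukolsky codes already compute. It leads to necessary and sufficient conditions for floating: \eqref{criterion} for circular equatorial orbits and \eqref{generic} for generic ones.

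The absence of floating orbits around black holes is robust. Given the published Kerr data, it persists for circular equatorial orbits up to a combined reflectivity of at least $0.52$, at every spin.

It is not, however, a consequence of the Kerr geometry and the stability of the system. At every nonzero spin, stable reflectors produce floating orbits. For slowly rotating bodies this already happens in the simplest model, with constant reflectivity.

\appendix

\section{Channels and the source}\label{app:channels}

We use the following standard facts about vacuum perturbations of Kerr with real $\omega\ne0$ and $k\ne0$ \cite{tp,wald,chrz,galtsov}.

(i) Modulo gauge, the perturbations with given $(\omega,m)$ split into channels labelled by $l$ and parity. Each channel is a two-dimensional complex vector space, parametrized by the solutions of the radial Teukolsky equation.

(ii) The averaged outward flux $\Flux$ of Killing energy through a surface of constant $r$ is a Hermitian form. It is independent of $r$ and additive over channels.

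(iii) Each channel contains an ``in'' mode, purely ingoing at the horizon, whose flux has the sign of $-\sigma$. It also contains an ``up'' mode, purely outgoing at infinity, whose flux is positive. The two are linearly independent, by mode stability on the real axis \cite{tdc}.

(iv) Let $\Conj$ be the isometry $(t,\phi)\to(-t,-\phi)$ followed by complex conjugation. It is an antilinear involution of each channel. It exchanges ingoing and outgoing waves at both ends, and reverses the sign of $\Flux$.

The amplitudes $A$ and $A'$ in \eqref{bc} are the coefficients of the in mode and of its image under $\Conj$. The amplitudes $B$ and $B'$ are the coefficients of the up mode and of its image. Each mode is normalized to $|\Flux|=1$.

The field of the particle agrees with one vacuum solution $h_<$ inside periapsis and with another, $h_>$, outside apoapsis. Continue both through the radial equation. The power lost by the orbit is given by the usual balance law \cite{galtsov,sago,mmp},
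\begin{equation}\label{balance}
L_{\bm N}=\Flux(h_>)-\Flux(h_<).
\end{equation}
The difference $h_>-h_<$ does not depend on the boundary conditions. Indeed, two solutions with the same source differ by a vacuum solution, which changes $h_<$ and $h_>$ equally.

Choose the geodesic that has $\phi=0$, and is at turning points of its radial and polar motion, at $t=0$. It is invariant under $(t,\phi)\to(-t,-\phi)$, so each harmonic of its stress tensor is fixed by $\Conj$. Applying $\Conj$ to the field gives another solution with the same source. Therefore
\begin{equation}\label{real}
\Conj(h_>-h_<)=h_>-h_< .
\end{equation}
For a non-resonant orbit, other initial conditions only multiply each harmonic by a constant phase \cite{drasco}. This changes no flux, so \eqref{real} may be assumed in general.

In each channel the vectors fixed by $\Conj$ form a real plane, on which $\Flux$ vanishes by (iv). Choose a basis $e_1,e_2$ of this plane such that $h_>-h_<=s\,e_2$, with $s$ real and possibly zero. Since $\Flux$ vanishes on $e_1$, $e_2$ and $e_1+e_2$, its off-diagonal entry is purely imaginary. That entry is nonzero by (iii). After rescaling $e_1$ by a real number,
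\begin{equation}
\Flux(qe_1+pe_2)=\im(\bar qp).
\end{equation}
The two solutions $h_<$ and $h_>$ have the same coordinate $q$, and
\begin{equation}\label{jump}
p_>-p_<=s,\qquad L_{\bm N}=\sum_js\,\im\bar q .
\end{equation}
Here and below the channel index is suppressed.

The in and up modes have nonzero flux, and hence $q\ne0$. Let $y_1$ and $y_2$ be their respective ratios $p/q$. By (iii), $y_1\neq y_2$ and
\begin{equation}
\im y_1=-\sigma w_1,\qquad\im y_2=w_2,\qquad w_1,w_2>0 .
\end{equation}
Their images under $\Conj$ have ratios $\bar y_1$ and $\bar y_2$. Expanding in these modes gives
\begin{equation}\label{amps}
|A|=\frac{|p_<-\bar y_1q|}{2\sqrt{w_1}},\qquad
|A'|=\frac{|p_<-y_1q|}{2\sqrt{w_1}} .
\end{equation}
The same formulas give $|B|$ and $|B'|$, with $p_>$, $y_2$, $w_2$ in place of $p_<$, $y_1$, $w_1$.

For Kerr boundary conditions, $p_<=y_1q$ and $p_>=y_2q$, so that $q=s/(y_2-y_1)$. Writing $W=|y_2-y_1|^2$, we obtain
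\begin{equation}\label{kerr}
L^\infty=\frac{w_2s^2}{W},\qquad L^H=\frac{\sigma w_1s^2}{W}.
\end{equation}
For the in mode, $1+Z=|B/B'|^2=|y_1-\bar y_2|^2/W$. Hence
\begin{equation}\label{Z}
Z=-\frac{4\sigma w_1w_2}{W}.
\end{equation}

\section{Derivation of the flux bounds}\label{app:proof}

We consider solutions whose amplitudes are square summable over the channels of the harmonic. Define
\begin{equation}
c_i=\re y_i+i\,(\im y_i)\cosh d_i,\qquad g_i=w_i\sinh d_i .
\end{equation}
Since $\cosh d_i=(1+\rho_i^2)/(1-\rho_i^2)$, direct expansion gives, for any $p$ and $q$,
\begin{multline}\label{disc}
|p-y_iq|^2-\rho_i^2|p-\bar y_iq|^2\\
=(1-\rho_i^2)\bigl(|p-c_iq|^2-g_i^2|q|^2\bigr).
\end{multline}
Put $\zeta_1=p_<-c_1q$ and $\zeta_2=p_>-c_2q$. Condition \eqref{bc} implies $\sum|A'|^2\le\rho_1^2\sum|A|^2$, and similarly for $B$. Using \eqref{amps} and \eqref{disc}, and dividing by $\sinh d_i$, which is common to all channels, we find
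\begin{equation}\label{sides}
\sum_j\frac{|\zeta_i|^2}{g_i}\le\sum_jg_i|q|^2,\qquad i=1,2 .
\end{equation}
The right side is finite, because $\sqrt{w_1}\,|q|\le|A|+|A'|$ and $\sqrt{w_2}\,|q|\le|B|+|B'|$. If $\rho_i=0$, then $\zeta_i=0$ and the corresponding terms are omitted below. If both $\rho_i$ vanish there is nothing to prove.

Let $c=c_2-c_1$ and $g=g_1+g_2$. By \eqref{jump}, $s-cq=\zeta_2-\zeta_1$. The Cauchy--Schwarz inequality gives
\begin{equation}
\frac{|s-cq|^2}{g}\le\frac{|\zeta_1|^2}{g_1}+\frac{|\zeta_2|^2}{g_2}.
\end{equation}
Summing and using \eqref{sides}, we obtain
\begin{equation}\label{ellipsoid}
\sum_j\frac{|s-cq|^2-g^2|q|^2}{g}\le0 .
\end{equation}

Write $x=\re(y_2-y_1)$. Then
\begin{align}
c&=x+i\,(w_2\cosh d_2+\sigma w_1\cosh d_1),\\
W&=x^2+(w_2+\sigma w_1)^2 .
\end{align}
With the help of \eqref{Z}, the quantity $D=|c|^2-g^2$ becomes
\begin{align}
D&=x^2+w_1^2+w_2^2+2\sigma w_1w_2\cosh(d_2-\sigma d_1)\nonumber\\
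&=W\bigl\{1-Z\sinh^2[(d_2-\sigma d_1)/2]\bigr\}.\label{D}
\end{align}
For $\sigma=+1$ we have $D\ge W$. For $\sigma=-1$, condition \eqref{nogain} gives $D\ge(1-\bar ZS)W>0$.

We may therefore complete the square:
\begin{equation}\label{square}
|s-cq|^2-g^2|q|^2=D|q-q_0|^2-\frac{g^2s^2}{D},
\end{equation}
where $q_0=\bar cs/D$. Inequality \eqref{ellipsoid} becomes
\begin{equation}\label{ball}
\sum_j\frac Dg|q-q_0|^2\le\sum_j\frac{gs^2}{D}.
\end{equation}
The right side converges, since by \eqref{kerr} and \eqref{D} it is bounded by a multiple of $\sum(L^\infty+|L^H|)$. Taking $s=0$ shows, incidentally, that there is no free mode at this frequency.

A second use of Cauchy--Schwarz gives
\begin{align}
\Bigl|\sum_js(q-q_0)\Bigr|
&\le\Bigl(\sum_j\frac{gs^2}{D}\Bigr)^{1/2}
\Bigl(\sum_j\frac Dg|q-q_0|^2\Bigr)^{1/2}\nonumber\\
&\le\sum_j\frac{gs^2}{D}.
\end{align}
Since $s\,\im\bar q_0=s^2\im c/D$, equation \eqref{jump} now yields
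\begin{equation}\label{final}
\sum_j\frac{s^2(\im c-g)}{D}\le L_{\bm N}\le\sum_j\frac{s^2(\im c+g)}{D}.
\end{equation}
Finally,
\begin{equation}
\im c\pm g=w_2e^{\pm d_2}+\sigma w_1e^{\pm\sigma d_1}.
\end{equation}
Substituting this, \eqref{kerr} and \eqref{D} into \eqref{final} proves \eqref{bounds} and \eqref{main}. For diagonal matrices the same argument applies to each channel by itself.

To see that the bounds are sharp, choose a number $z$ with $|z|\le1$ in each channel and impose
\begin{equation}
p_<=(c_1-g_1z)q,\qquad p_>=(c_2+g_2z)q .
\end{equation}
By \eqref{amps} and \eqref{disc}, these are diagonal reflectors with entries of modulus at most $\rho_i$, and of modulus exactly $\rho_i$ when $|z|=1$. The solution is $q=s/(c+gz)$. By \eqref{square}, as $z$ ranges over the unit disc, $q$ fills the disc of radius $g|s|/D$ about $q_0$, with the boundary circles corresponding. Thus $s\,\im\bar q$ takes every value in $[L_j^-,L_j^+]$, independently in each channel.

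It remains to establish \eqref{diverge}. For $\sigma=-1$, equations \eqref{X}, \eqref{kerr} and \eqref{Z} give
\begin{equation}
X=\frac{s^4}{W}-\frac{s^4(w_2-w_1)^2}{W^2}=\Bigl(\frac{s^2x}{W}\Bigr)^2\ge0 .
\end{equation}
Thus $\sqrt X=|s\,\re q|$ for the Kerr solution, and $X>0$ means that both $s$ and $x$ are nonzero. Put
\begin{equation}
u_+=w_2-e^{-d}w_1,\qquad u_-=e^dw_1-w_2 .
\end{equation}
Then
\begin{equation}
D=x^2-u_+u_-,\qquad L_j^\pm=\pm\frac{s^2e^{\pm d_2}u_\pm}{D}.
\end{equation}
As $\rho^2(1+Z)\to1^-$, we have $D\to0^+$, and so $u_+u_-\to x^2>0$. Since $u_++u_-=2w_1\sinh d>0$, both factors have positive limits. Hence $L_j^\pm\to\pm\infty$.

\end{document}
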